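\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\td}{\stackrel{d}{\to}}
\newcommand{\tp}{\stackrel{P}{\to}}

\title{\bf The Kullback--Leibler test for multivariate extremes with unknown margins: any dimension, any angular measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelke, Naveau and Zhou compare the extremal dependence of two samples through a Kullback--Leibler divergence between cell frequencies. Their limit theorem requires known margins. For ranks, their general result assumes that the frequencies are asymptotically normal. We prove this normality, with an explicit influence function, in every dimension. The angular measure is arbitrary, and only a null set of positions of the cell boundaries is excluded. An example shows that this exception is necessary. The result has a uniform version, which gives a functional central limit theorem for the empirical angular measure beyond dimension two. We prove that a half-sample bootstrap using both samples has the correct level, whereas resampling only one sample can give a level arbitrarily close to one. For known margins we allow arbitrary Borel cells, and we show that with $k$ exceedances the chi-squared approximation extends to $o(k^{2/3})$ balanced cells and that this range is sharp.
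\end{abstract}

\noindent{\it Keywords:} Two-sample test; multivariate regular variation; empirical angular measure; ranks; bootstrap

\section{Introduction}

In hydrology and climate science one often asks whether the extremes of several variables depend on each other in the same way in two seasons, or in a model and in observations. The marginal distributions are rarely known, so the comparison is made on ranks. A test for this question therefore needs guarantees for ranks, and preferably for more than two variables.

Let $\tilde X$ and $\tilde Y$ be $d$-dimensional random vectors with continuous margins $F_m$ and $G_m$. Their versions on the Pareto scale are
\[
X_m=1/\{1-F_m(\tilde X_m)\},\qquad Y_m=1/\{1-G_m(\tilde Y_m)\},\qquad m=1,\dots,d.
\]
Given a homogeneous risk functional $r$, divide $\Omega_r=\{x\ge 0:r(x)>1\}$ into cells $A_1,\dots,A_K$, with $K\ge2$. Let $p_j$ be the limit of $p_j(u)=\PP(X\in uA_j\mid r(X)>u)$ as $u\to\infty$, and define $q_j$ from $Y$ in the same way. \citet{ENZ} test
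\[
H_0:\ p_j=q_j,\quad j=1,\dots,K,
\]
by means of the divergence
\[
D(p,q)=\sum_{j=1}^K(p_j-q_j)(\log p_j-\log q_j).
\]
Their statistic is $\hat D_K=D(\hat p,\hat q)$, where $\hat p$ and $\hat q$ are the cell frequencies of the $k$ most extreme observations in each sample.

Their Theorem~2 gives $k\hat D_K/2\td\chi^2(K-1)$ under $H_0$, and a normal limit under the alternative. It assumes known margins, a second-order condition and a structural condition on a fixed partition. For unknown margins, their Theorem~3 takes the asymptotic normality of $\hat p$ and $\hat q$ as a hypothesis. Critical values are then obtained from a bootstrap, which is assessed by simulation.

The normality hypothesis is known in two situations. For rectangular cells it follows from the theory of empirical tail dependence functions \citep{EKS}. That theory has been extended to non-smooth limits in a weaker topology \citep{BSV} and to growing dimension \citep{BCEV}, and it leads to two-sample tests for tail copulas \citep{BD,CEL}. For angular cells, which gave the best power in the simulations of \citet{ENZ}, normality is known when $d=2$ and the exponent measure has a continuous density in the interior \citep{EHP,ES,LS}. For $d\ge3$, \citet{CJLSS} obtain concentration bounds for the empirical angular measure, but we are not aware of a limit distribution. The recent rank-based central limit theorem of \citet[Theorem~S1]{QZ} is again conditional on a Gaussian expansion of the rank-based empirical measure.

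Our main result, Theorem~\ref{thm:main}, removes the assumption of known margins. It covers every dimension and cells bounded by finitely many smooth radial or angular surfaces. Its second-order condition is weaker than that of \citet{ENZ}, and is satisfied by every regularly varying distribution if $k$ grows slowly enough. Whatever the angular measure, the theorem applies to almost every position of the surfaces (Proposition~\ref{prop:ae}). The same statement for every position is false (Proposition~\ref{prop:counter}(a)).

The bivariate proofs enclose the cell, as deformed by the ranks, between members of a specially constructed class of sets. We count instead the observations that cross the boundary of the cell. They lie in a layer of width $k^{-1/2}$ containing about $\sqrt k$ points, so a law of large numbers for the magnified layer is precise enough. Since its limit is deterministic, the dependence between these points and the ranks does not matter. Magnifying a neighbourhood of a boundary is an idea from the theory of local empirical processes; see \citet{EK}.

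Section~\ref{sec:test} contains the limit theory, for known margins in Section~\ref{sec:known} and for unknown margins in Section~\ref{sec:unknown}. Section~\ref{sec:crit} provides valid critical values and two counterexamples. The proofs are in the Appendix.

\section{Limit theory for the KL divergence test}\label{sec:test}

\subsection{Background and the second-order condition}

Write $\|x\|$ for the $\ell_1$ norm, and put $\cE=[0,\infty)^d\setminus\{0\}$, $\cE_t=\{x\in\cE:\|x\|>t\}$ and $S=\{w\in\cE:\|w\|=1\}$. We introduce the notation for $X$ only, and add an index $X$ or $Y$ where needed.

Throughout, $X$ is multivariate regularly varying: $u\PP(X\in uB)\to\mu(B)$ for all Borel sets $B$ bounded away from the origin with $\mu(\partial B)=0$. The functional $r\geq 0$ is measurable and homogeneous of degree one. We assume that $\Omega_r\subset\cE_{2\epsilon}$ for some fixed $\epsilon>0$, that $\mu(\partial\Omega_r)=0$, and that $\tau=\mu(\Omega_r)>0$. Put $\nu=\mu/\tau$ and $p_j=\nu(A_j)$. By homogeneity, there is a finite angular measure $\Phi$ on $S$ such that
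\[
\nu(f):=\int f\,d\nu=\int_S\int_0^\infty f(\rho w)\rho^{-2}\,d\rho\,\Phi(dw).
\]
Let $k=k_n\to\infty$ with $k/n\to0$, and define
\[
u_n=\tau n/k,\qquad \nu_n(B)=\frac nk\,\PP(X\in u_nB).
\]
We measure the bias in the Prokhorov distance. Let $B^\delta$ be the open $\delta$-neighbourhood of $B$ in $\cE$.

\begin{assumption}\label{ass}
For every $t>0$ there is a positive sequence $\delta_n=o(k^{-1/2})$ such that, for all Borel sets $B\subset\cE_t$,
\[
\nu_n(B)\le\nu(B^{\delta_n})+\delta_n,\qquad \nu(B)\le\nu_n(B^{\delta_n})+\delta_n .
\]
\end{assumption}

For comparison, define $v_n$ by $\PP(\|X\|_\infty>v_n)=k/n$ and let $\theta=\mu(\|x\|_\infty>1)$. The second-order condition of \citet{ENZ}, with their choice of $k$, gives a positive sequence $a_n=o(k^{-1/2})$ such that
\begin{equation}\label{eq:enz}
\frac nk\,\PP(X\in v_nB)-\mu(B)/\theta=O(a_n)
\end{equation}
for each Borel set $B$ bounded away from the origin with $\mu(\partial B)=0$.

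\begin{prop}\label{prop:second}
(a) For every regularly varying $X$, Assumption~\ref{ass} holds if $k\to\infty$ sufficiently slowly.

(b) Condition \eqref{eq:enz} implies $\sup_{B\subset\cE_t}|\nu_n(B)-\nu(B)|=O(a_n)$ for every $t>0$, and hence Assumption~\ref{ass}.
\end{prop}

\subsection{The test statistic}

We observe two independent i.i.d.\ samples of size $n$, from $\tilde X$ and $\tilde Y$. If the margins are known, put $\hat X_i=X_i$. Otherwise put
\[
\hat X_{im}=\frac{n+1}{n+1-\mathrm{rank}(\tilde X_{im})},
\]
with ranks taken within the $m$th coordinate of the sample. Let $\hat u$ be the $(k+1)$th largest of the values $r(\hat X_i)$, and set
\[
\hat p_j=\frac1k\sum_{i=1}^n\one\{\hat X_i\in\hat uA_j\}.
\]
The second sample gives $\hat q$, and $\hat D_K=D(\hat p,\hat q)$. We also write
\[
Z_i=X_i/u_n,\qquad \G_nf=\frac1{\sqrt k}\sum_{i=1}^n\{f(Z_i)-\EE f(Z_i)\}.
\]

\subsection{Guarantees with known marginal distributions}\label{sec:known}

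With known margins no condition on the shape of the cells is needed, and their number may grow. Normal limits for multinomial statistics with many cells go back to \citet{Holst} and \citet{Morris}. Part (b) below locates the point at which the chi-squared calibration of $\hat D_K$ breaks down.

\begin{theorem}\label{thm:known}
Let the margins be known and let $r(X)$ and $r(Y)$ have continuous distributions. Let $A_1,\dots,A_K$ be any Borel partition of $\Omega_r$, possibly depending on $n$, with all $p_j,q_j>0$. Suppose that
\begin{equation}\label{eq:bias}
\sup_{u_n/2\le u\le2u_n}k\sum_{j=1}^K\frac{\{p_j(u)-p_j\}^2}{p_j}\to0,
\end{equation}
and likewise for $Y$.

(a) The law of $(k\hat p,k\hat q)$ is at total variation distance $o(1)$ from $\mathrm{Mult}(k,p)\otimes\mathrm{Mult}(k,q)$.

(b) Suppose that $H_0$ holds, that $K\min_jp_j$ is bounded away from zero, and that $K\log K=o(k)$. Then
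\[
\sup_t\big|\PP(k\hat D_K/2\le t)-\PP(\chi^2(K-1)\le t)\big|\to0
\]
if and only if $K=o(k^{2/3})$.
\end{theorem}

For a fixed partition, \eqref{eq:bias} follows from \eqref{eq:enz} by Proposition~\ref{prop:second}(b). Part (a) and the delta method then give both limits in Theorem~2 of \citet{ENZ} without their structural assumption on the cells. The continuity assumption only rules out ties, as is implicit in their use of exactly $k$ exceedances.

\subsection{Guarantees with unknown marginal distributions}\label{sec:unknown}

A \emph{cut} is a continuously differentiable function $\phi:\cE\to\mathbb R$ of one of two types. An \emph{angular} cut is homogeneous of degree zero. A \emph{radial} cut is nonnegative, nondecreasing in each coordinate and homogeneous of degree one. Fix cuts $\phi_1,\dots,\phi_L$, with repetitions allowed, and a vector $c=(c_1,\dots,c_L)$ of levels, where radial levels are positive. A \emph{cut set} has the form
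\[
A_c=\big\{x\in\cE:\mathfrak b\big(\one\{\phi_1(x)>c_1\},\dots,\one\{\phi_L(x)>c_L\}\big)=1\big\}
\]
for a Boolean function $\mathfrak b$. We assume from now on that $\Omega_r$ and its cells are cut sets. When $c$ varies, the Boolean functions and the levels describing $\Omega_r$ stay fixed.

This class contains all partitions used in the simulations and the application of \citet{ENZ}. Their partition for the maximum uses the radial cuts $x_m$ at level $1$, and that for the minimum uses them at levels $1$ and $2$. Their angular partitions use a norm and the polar angle. In any dimension, the cuts $a^\top x/\|x\|$ give partitions into polyhedral cones.

The effect of the ranks depends on the mass near the surfaces $\{\phi_l=t\}$, which we describe by measures $\sigma_{l,t}$ on these surfaces. For a radial cut and $t>0$, put
\[
\sigma_{l,t}(f)=t^{-2}\int_{\{\phi_l>0\}}f\big(tw/\phi_l(w)\big)\,\phi_l(w)\,\Phi(dw).
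\]
For an angular cut and $f\in C(S)$, let $F_{l,f}(t)=\int_Sf\one\{\phi_l\le t\}\,d\Phi$. If $F_{l,f}'(t)$ exists for every $f\in C(S)$, then it is a positive linear functional of $f$ and so defines a finite measure $\Phi_{l,t}$. In this case put
\[
\sigma_{l,t}(f)=\int_S\int_0^\infty f(\rho w)\rho^{-2}\,d\rho\,\Phi_{l,t}(dw).
\]

\begin{definition}
The level vector $c$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $F_{l,f}$ is differentiable at $c_l$, for every angular cut $\phi_l$ and every $f\in C(S)$;
\item[(R2)] $\sigma_{l,c_l}(\phi_{l'}=c_{l'})=0$ whenever $l\ne l'$.
\end{itemize}
A compact set $\cC$ of regular vectors is called regular if, for each $l$ and $f$ in (R1), the difference quotients converge uniformly in $c\in\cC$ and their limit is continuous on $\cC$.
\end{definition}

A single regular vector is thus a regular set. Regularity is automatic for almost all levels, even if $\Phi$ has atoms, a singular part, or mass on the faces of $S$.

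\begin{prop}\label{prop:ae}
Let $\Phi$ be arbitrary. Fix radial levels such that
\begin{equation}\label{eq:radial}
\Phi(\phi_l/c_l=\phi_{l'}/c_{l'}>0)=0\quad\text{for all radial cuts with } l\ne l'.
\end{equation}
This is no restriction if there is one radial cut, and otherwise it excludes at most countably many values of each ratio $c_l/c_{l'}$. Then $c$ is regular for Lebesgue almost every choice of the angular levels.
\end{prop}

For a cut set $A\subset\Omega_r$, let $g_{A,l}(x)\in\{-1,0,1\}$ be the jump of $\one_A$ across the $l$th surface. That is, $g_{A,l}(x)$ is the change in $\mathfrak b$ when its $l$th argument goes from $0$ to $1$, the other arguments being $\one\{\phi_{l'}(x)>c_{l'}\}$. Define
\begin{align}
\beta_{A,m}(dx)&=\sum_{l=1}^Lg_{A,l}(x)\,x_m\,\partial_m\phi_l(x)\,\sigma_{l,c_l}(dx),\notag\\
\psi_A(z)&=\one_A(z)-\tau\sum_{m=1}^d\int x_m\one\{x_m\le z_m\}\,\beta_{A,m}(dx).\label{eq:psi}
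\end{align}
The $\beta_{A,m}$ are finite signed measures (Lemma~\ref{lem:beta}). The sum in \eqref{eq:psi} accounts for the estimation of the margins.

\begin{theorem}\label{thm:main}
Let $d\ge2$ be arbitrary and let $\hat p$ and $\hat q$ be computed from ranks. Suppose that $X$ and $Y$ satisfy Assumption~\ref{ass} and that $c$ is regular for both.

(a) With $\bar\psi_j=\psi_{A_j}-p_j\psi_{\Omega_r}$,
\begin{equation}\label{eq:main}
\sqrt k(\hat p_j-p_j)=\G_n\bar\psi_j+o_P(1),\qquad j=1,\dots,K,
\end{equation}
and $\sqrt k(\hat p-p)\td N^X\sim N(0,\Sigma^X)$, where $\Sigma^X_{jj'}=\nu_X(\bar\psi_j\bar\psi_{j'})$. If $c$ ranges over a regular compact set $\cC$, then \eqref{eq:main} holds uniformly, and the convergence holds in $\ell^\infty(\cC)^K$ with a continuous Gaussian limit. The same is true for $\hat q$, with an independent limit $N^Y\sim N(0,\Sigma^Y)$.

(b) Let all $p_j,q_j>0$. Under $H_0$,
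\begin{equation}\label{eq:null}
\frac k2\hat D_K\td\sum_{j=1}^K\frac{(N_j^X-N_j^Y)^2}{2p_j}.
\end{equation}
Under the alternative,
\[
\sqrt k\{\hat D_K-D(p,q)\}\td N\big(0,\,D_1^\top\Sigma^XD_1+D_2^\top\Sigma^YD_2\big),
\]
where $D_{1j}=\log(p_j/q_j)+1-q_j/p_j$ and $D_{2j}=\log(q_j/p_j)+1-p_j/q_j$.
\end{theorem}

\begin{example}\label{ex:ae}
Let $r$ be an $\ell_p$ norm with $1\le p<\infty$, and divide $\Omega_r$ by angular cuts. By Proposition~\ref{prop:ae}, the theorem holds for almost every choice of levels under Assumption~\ref{ass} alone. For $d=2$ and a partition by the polar angle, regularity just means that the angular distribution function is differentiable at the $K-1$ dividing angles.
\end{example}

\begin{example}
For the partition associated with the maximum, regularity means that $\nu(x_m=x_{m'}>0)=0$ for $m\ne m'$. For the minimum, one also needs $\nu(x_m=2x_{m'}>0)=0$. Both conditions hold if $\nu$ has a density.
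\end{example}

\begin{example}[Empirical angular measure]
Let $r(x)=\|x\|$ and
\[
A_c=\{x:\|x\|>1,\ x_m/\|x\|\le c_m\text{ for }m<d\}.
\]
The frequency of $A_c$ is the empirical angular distribution function at $c$. Suppose that $\Phi$ has a density which is continuous on the open simplex, and that its integrals over the sections $\{w_m=t\}$ are finite and continuous in $t\in(0,1)$. The density may be unbounded, as for Dirichlet distributions. By Scheff\'e's lemma the sections are $L^1$-continuous in $t$, so each $F_{m,f}$ is continuously differentiable on $(0,1)$. Condition (R2) holds by absolute continuity. Hence the empirical angular distribution function obeys a functional central limit theorem on every compact subset of $(0,1)^{d-1}$, for every $d$.
\end{example}

The uniform statement also permits cells chosen from the data. If $\nu_X=\nu_Y$ and random levels $\hat c\in\cC$ satisfy $\hat c\tp c$, then \eqref{eq:null} is unchanged when $\hat c$ replaces $c$.

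\section{Critical values}\label{sec:crit}

\subsection{Bootstrap null distribution}

\citet{ENZ} split the first sample into random halves and compare the halves. However, $H_0$ does not imply $\Sigma^X=\Sigma^Y$. We therefore modify their scheme so that it uses both samples.

Let $n$ and $k$ be even. Split each sample uniformly at random into two halves. Rank each of the four halves separately and use $k/2$ exceedances in each, which gives $\hat p^+,\hat p^-,\hat q^+,\hat q^-$. Compute
\[
\hat D^{(1)}=D\Big(\frac{\hat p^++\hat q^+}2,\ \frac{\hat p^-+\hat q^-}2\Big).
\]
Repeat this with independent splits to obtain $\hat D^{(1)},\dots,\hat D^{(B)}$, and reject $H_0$ at level $\alpha\in(0,1)$ if
\[
\hat\pi=\frac{1+\#\{b:\hat D^{(b)}\ge\hat D_K\}}{B+1}\le\alpha.
\]

\begin{theorem}\label{thm:boot}
Assume the conditions of Theorem~\ref{thm:main}(b), and let $B$ be fixed or tend to infinity. If $H_0$ holds and $\Sigma^X+\Sigma^Y\ne0$, then
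\[
\PP(\hat\pi\le\alpha)=\frac{\lfloor\alpha(B+1)\rfloor}{B+1}+o(1).
\]
If $p\ne q$ and $\alpha(B+1)\ge1$, then $\PP(\hat\pi\le\alpha)\to1$.
\end{theorem}

Neither the surface measures nor the rank of the covariance matrix has to be estimated. In Example~\ref{ex:ae}, one can ensure regularity with probability one by drawing the levels from a density, independently of the data.

The condition $\Sigma^X+\Sigma^Y\ne0$ says that the limit in \eqref{eq:null} is not identically zero. It holds, for instance, if $r$ is a norm and $\nu_X$ has a positive density. Indeed, $\Sigma^X_{11}=0$ would make $\one_{A_1}-p_1\one_{\Omega_r}$ almost everywhere a sum of functions of one coordinate. Start from a generic point near the origin, and make the first coordinate, the second, or both large. Additivity would give $v_1+v_2=v_{12}$ for three numbers in $\{1-p_1,-p_1\}$, which is impossible.

\subsection{Two counterexamples}

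Neither the exceptional levels nor the resampling of the second sample can be dispensed with.

\begin{prop}\label{prop:counter}
Let $d=K=2$, $r(x)=x_1+x_2$ and $A_1=\{x\in\Omega_r:x_1>x_2\}$, and compute $\hat D_K$ from ranks. There are distributions with the following properties. In both parts $p=q=(1/2,1/2)$, the exponent measures have densities, and \eqref{eq:enz} holds for every sequence $k\to\infty$ with $k/n\to0$.

(a) There are $X$ and $Y$ such that $\liminf_n\PP(k\hat D_K>t)\ge1/2$ for every $t$.

(b) There are $X$ and a family $Y_\eta$, $0<\eta<1/4$, for all of which the partition is regular, such that
\[
\lim_{\eta\to0}\liminf_{n\to\infty}\PP(\hat D_K>\kappa_n)=1
\]
for any critical values $\kappa_n=O_P(1/k)$ that do not depend on the second sample.
\end{prop}

The distributions in (a) satisfy all the conditions of Theorem~2 of \citet{ENZ}. Those conditions therefore do not even imply tightness once ranks are used. Part (b) applies to the chi-squared quantiles. By Theorem~\ref{thm:main}, it also applies to the bootstrap that compares separately ranked halves of the first sample only.

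We do not treat a growing number of cells with unknown margins. It remains open whether the range in Theorem~\ref{thm:known}(b) carries over to ranks when the angular density is smooth.

\appendix

\section{Proofs}

Constants $C$ may change from line to line. Statements about suprema are in outer probability.

\subsection{The assumptions}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
(a) By homogeneity, $\nu(\partial\cE_{1/i})=0$. Hence the Prokhorov distance $\pi_i(u)$ between the restrictions of $\tau^{-1}u\PP(X/u\in\cdot)$ and $\nu$ to $\cE_{1/i}$ tends to zero. So does
\[
\pi(u)=\sup_{v\ge u}\sum_{i\ge1}2^{-i}\min\{1,\pi_i(v)\}.
\]
Any $k\to\infty$ with $k\le\sqrt n$ and $\sqrt k\,\pi(\tau\sqrt n)\to0$ satisfies Assumption~\ref{ass}.

(b) We first show that \eqref{eq:enz} is automatically uniform in $B$. This is a version of the Nikodym property of Jordan measurable sets; compare \citet{Sch}. Let $\lambda_n$ be the signed measure on the left of \eqref{eq:enz}, restricted to $\cE_t$ and divided by $a_n$.

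Suppose that the total variations of the $\lambda_n$ are unbounded. By compactness, there is a point $x$ in the one-point compactification of the closure of $\cE_t$ such that $\sup_n|\lambda_n|(V)=\infty$ for every neighbourhood $V$ of $x$. Since $\mu$ has no atoms, \eqref{eq:enz} shows that $\lambda_n(\{x\})$ is bounded. Thus we may replace $V$ by $V\setminus\{x\}$.

Using the Hahn decomposition and the regularity of finite measures, choose inductively indices $n_i$ and disjoint compact sets $B_i\subset\cE_t\setminus\{x\}$, converging to $x$, such that $|\lambda_{n_i}(B_i)|\ge i$. Each $B_i$ can be taken to be a finite union of balls with $\mu$-null boundaries. Any union of these sets has its boundary in $\{x\}\cup\bigcup_i\partial B_i$, so \eqref{eq:enz} applies to it. The measures $I\mapsto\lambda_n(\bigcup_{i\in I}B_i)$ on the subsets of $\mathbb N$ are therefore bounded on each set. By Nikodym's boundedness theorem they are uniformly bounded, a contradiction.

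Taking $B=\{x_1>1\}$ in \eqref{eq:enz} gives $u_n/v_n=\tau/\theta+O(a_n)$. The uniform form of \eqref{eq:enz}, applied to $(u_n/v_n)B$, and the homogeneity of $\mu$ now prove the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ae}]
Let $\phi_l$ be angular. Each $F_{l,f}$ has bounded variation. Hence, at almost every $t$, it is differentiable for all $f$ in a countable dense subset of $C(S)$ containing $1$. The increments of $F_{l,f}-F_{l,f'}$ are bounded by $\|f-f'\|_\infty$ times those of $F_{l,1}$. At such a point $t$, differentiability therefore extends to all $f\in C(S)$. This gives (R1).

For (R2) there are four cases. If both cuts are radial, it is equivalent to \eqref{eq:radial}. If $\phi_l$ is radial and $\phi_{l'}$ is angular, it follows from $\Phi(\phi_{l'}=c_{l'})=0$, a consequence of (R1). If $\phi_l$ is angular and $\phi_{l'}$ is radial, it holds because each ray meets $\{\phi_{l'}=c_{l'}\}$ at most once. Finally, let both be angular. For each $t$, the quantity
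\[
\Phi_{l,t}(\phi_{l'}=t')=\lim_{i\to\infty}\int(1-i|\phi_{l'}-t'|)_+\,d\Phi_{l,t}
\]
vanishes for all but countably many $t'$. The formula shows that it is jointly measurable, so it vanishes for almost every $(t,t')$ by Fubini's theorem.
\end{proof}

\subsection{Known margins}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
(a) For $t>0$ we have $k^{-1}\#\{i:r(X_i)>tu_n\}\tp1/t$, and so $\hat u/u_n\tp1$. Given $\hat u=u$, the $k$ exceedances are i.i.d.\ with the law of $X$ given $r(X)>u$. Thus $k\hat p$ is conditionally $\mathrm{Mult}(k,p(u))$. The chi-squared divergence of this law from $\mathrm{Mult}(k,p)$ equals
\[
\Big[1+\sum_j\{p_j(u)-p_j\}^2/p_j\Big]^k-1 .
\]
It tends to zero uniformly on $[u_n/2,2u_n]$, which proves (a).

(b) We may take the counts to be exactly multinomial. Passing to subsequences, either $K$ is constant and $p$ converges, which is the classical case, or $K\to\infty$. Assume the latter. Put $M_j=k(\hat p_j+\hat q_j)$ and $\Delta_j=k(\hat p_j-\hat q_j)$. By Bernstein's inequality and $K\log K=o(k)$, with probability tending to one all $\hat p_j,\hat q_j$ lie in $[p_j/2,3p_j/2]$. On this event
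\[
\frac k2\hat D_K=\sum_j\Delta_j\,\mathrm{artanh}\frac{\Delta_j}{M_j}=T+Q,\qquad T=\sum_j\frac{\Delta_j^2}{M_j},\qquad
\frac13\sum_j\frac{\Delta_j^4}{M_j^3}\le Q\le\sum_j\frac{\Delta_j^4}{M_j^3}.
\]
Since $\EE\Delta_j^4\le C(kp_j)^2$, we get $Q=O_P(K^2/k)$. Since $\sum_jM_j=2k$, the Cauchy--Schwarz inequality gives $Q\ge T^2/(6k)$. It is now enough to show that
\begin{equation}\label{eq:pearson}
(T-K)/\sqrt{2K}\td N(0,1).
\end{equation}
Indeed, $\chi^2(K-1)$ has the same normal limit. If $K=o(k^{2/3})$, then $Q/\sqrt K\tp0$. Otherwise, along a subsequence, $Q/\sqrt K$ exceeds a positive constant with probability tending to one.

Condition on the $2k$ pooled cell labels. Membership of the two samples is a uniformly distributed vector of $k$ plus and $k$ minus signs. Generate it by drawing independent fair signs and reversing $J=O_P(\sqrt k)$ randomly chosen signs of the majority type, say plus. Let $\Delta_j^0$ and $T^0$ be the values before the reversal. The terms of $T^0$ are independent, with mean $1$, variance $2-2/M_j$ and bounded third moments. Hence $T^0$ satisfies \eqref{eq:pearson}.

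If $\xi_j$ signs are reversed in cell $j$, then
\[
T-T^0=4\sum_j\xi_j^2/M_j-4\sum_j\xi_j\Delta_j^0/M_j .
\]
Given the independent signs, we are sampling $J$ of the $k+J$ plus signs without replacement. The first sum therefore has mean at most $JK/k+2J^2/k$. The second has mean $J(J+T^0/2)/(k+J)$ and variance at most $JT^0/k$. Thus $T-T^0=O_P(1+K/\sqrt k)=o_P(\sqrt K)$.
\end{proof}

\subsection{Unknown margins}

Fix a regular compact set $\cC$, possibly a single point, and a family of cut sets $A_c\subset\Omega_r$, $c\in\cC$. We use two facts about cuts. First, each cut is Lipschitz on every $\cE_t$, because $\cE_t$ is convex and the gradient is bounded there. Second, for $\eta\le1$,
\begin{equation}\label{eq:cross}
\begin{gathered}
\text{if }\max_m|\log(x_m'/x_m)|\le\eta\ \text{ and }\ \one\{\phi_l(x')>c_l\}\ne\one\{\phi_l(x)>c_l\},\\
\text{then }|\phi_l(x)-c_l|\le C\eta.
\end{gathered}
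\end{equation}
For an angular cut this holds because $x_m\partial_m\phi_l(x)$ is bounded. For a radial cut it follows from $e^{-\eta}\phi_l(x)\le\phi_l(x')\le e^\eta\phi_l(x)$.

We start with the displacement caused by ranking. Put $W_{nm}(t)=\tau t\,\G_n\one\{z_m\ge t\}$ for $t\ge0$. The definition of the ranks gives
\begin{equation}\label{eq:ratio}
\frac{\hat X_{im}}{X_{im}}=\frac{1+1/n}{1+k^{-1/2}W_{nm}(Z_{im})}.
\end{equation}

\begin{lemma}\label{lem:W}
We have $\sup_{t\ge0}|W_{nm}(t)|/(1\vee t)^{2/3}=O_P(1)$. For every $M$, the process $W_{nm}$ converges weakly in $\ell^\infty[0,M]$ to a continuous process.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the empirical distribution function of the uniform variables $1/X_{im}$. Then $W_{nm}(t)=0$ for $t\le1/u_n$. Otherwise $W_{nm}(t)=\sqrt k\{\Gamma_n(v)/v-1\}$ with $v=1/(u_nt)$. Since $\Gamma_n(v)/v$ is a reverse martingale, $W_{nm}$ is a martingale in $t$, with variance at most $\tau t$. Doob's inequality gives $\EE\sup_{t\le T}W_{nm}(t)^2\le4\tau T$. Summing over dyadic values of $T$ proves the first claim.

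The uniform tail empirical process $\sqrt k\{(n/k)\Gamma_n(kx/n)-x\}$ converges weakly on compact intervals to Brownian motion \citep[see, e.g.,][Proposition~2]{LS}. This gives the second claim on $[\eta,M]$ for each $\eta>0$. Doob's bound with $T=\eta\to0$ extends it to $[0,M]$.
\end{proof}

Next we magnify the layer around each surface. Let $\Xi_{n,l,c}$ be the measure on $\cE\times\mathbb R$ that gives mass $k^{-1/2}$ to each of the points $\big(Z_i,\sqrt k\{\phi_l(Z_i)-c_l\}\big)$.

\begin{lemma}\label{lem:layer}
The following statements hold uniformly in $c\in\cC$.

(a) There is $t_0>0$ such that $\nu(\cE_T\cap\{|\phi_l-c_l|\le t\})\le Ct/T$ for $T>0$ and $0\le t\le t_0$. Also $\sigma_{l,c_l}(\cE_T)\le C/T$.

(b) $\nu_n(A_c)-\nu(A_c)=o(k^{-1/2})$.

(c) $\Xi_{n,l,c}(f)-(\sigma_{l,c_l}\otimes\mathrm{Leb})(f)=o_P(1)$ for each continuous $f$ with compact support in $\cE\times\mathbb R$.

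(d) For each $C_1>0$ there is $C_2$ such that, for each $M\ge1$, at most $\sqrt k\{C_2M^{-1/3}+o_P(1)\}$ of the $Z_i$ lie in
\[
\cE_{k^{2/3}}\cup\{x\in\cE_M:|\phi_l(x)-c_l|\le C_1\|x\|^{2/3}/\sqrt k\}.
\]
\end{lemma}

\begin{proof}
(a) For an angular cut, use (R1) with $f=1$ and the polar decomposition. For a radial cut, the substitution $t=\rho\phi_l(w)$ gives
\begin{equation}\label{eq:coarea}
\nu(f\one\{\phi_l\in I\})=\int_I\sigma_{l,t}(f)\,dt,\qquad I\subset(0,\infty).
\end{equation}
Moreover, $\sigma_{l,t}(\cE_T)=t^{-2}\int\phi_l\one\{\phi_l<t/T\}\,d\Phi\le\Phi(S)/(tT)$.

(b) Let $V=\cE_\epsilon\cap\bigcup_l\{|\phi_l-c_l|\le C\delta_n\}$, where $C$ is a common Lipschitz constant of the cuts on $\cE_\epsilon$. For large $n$ we have $A_c^{\delta_n}\subset A_c\cup V$ and $(A_c\setminus V)^{\delta_n}\subset A_c$. By (a), $\nu(V)=O(\delta_n)$. Now apply Assumption~\ref{ass}.

(c) By uniform approximation, it suffices to treat functions $f(x)\one\{y_1<y\le y_2\}$ with $f\ge0$ Lipschitz and compactly supported in $\cE$. Put $I=c_l+k^{-1/2}(y_1,y_2]$. Then, uniformly in $c$,
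\begin{equation}\label{eq:mean}
\sqrt k\,\nu(f\one\{\phi_l\in I\})\to(y_2-y_1)\,\sigma_{l,c_l}(f).
\end{equation}
For a radial cut this follows from \eqref{eq:coarea} and the continuity of $t\mapsto\sigma_{l,t}(f)$. For an angular cut it is (R1) for the continuous function $w\mapsto\int f(\rho w)\rho^{-2}d\rho$.

Apply Assumption~\ref{ass} to sets of the form $\{f>v,\ \phi_l\in I\}$ and integrate over $v$. This gives
\[
\nu(f\one\{\phi_l\in I^-\})-C\delta_n\le\nu_n(f\one\{\phi_l\in I\})\le\nu(f\one\{\phi_l\in I^+\})+C\delta_n,
\]
where $I^\pm$ is $I$ enlarged or shrunk by $C\delta_n$ at both ends. Hence \eqref{eq:mean} also holds for $\nu_n$.

Now divide the line into intervals $I'$ of length $\eta/\sqrt k$. Only $O(\sqrt k)$ of them meet one of the intervals $I$, $c\in\cC$. For each of these, $\sum_if(Z_i)\one\{\phi_l(Z_i)\in I'\}$ has bounded independent terms and variance $O(\sqrt k)$. By Bernstein's inequality and a union bound, all these sums are within $k^{1/3}$ of their means with probability tending to one. Each $I$ lies between two unions of a bounded number of intervals $I'$. By \eqref{eq:mean} for $\nu_n$, with $y_1,y_2$ shifted by $\pm\eta$, the error in (c) is at most $C\eta+o_P(1)$. Let $\eta\to0$.

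(d) Since the margins are Pareto, the expected number of points in $\cE_{k^{2/3}}$ is $O(k^{1/3})$. Let $V_c$ be the remaining part of the set. For large $n$, its $\delta_n$-neighbourhood is covered by the sets
\[
\cE_{2^{i-1}M}\cap\{|\phi_l-c_l|\le2C_1(2^{i+1}M)^{2/3}/\sqrt k\},\qquad i\ge0,\quad 2^iM\le k^{2/3}.
\]
Their widths are $O(k^{4/9-1/2})$, so (a) applies. Summing over $i$ gives $\nu_n(V_c)\le CM^{-1/3}k^{-1/2}+\delta_n$. After replacing $C_1$ by $C_1+1$, it suffices to consider a $k^{-1/2}$-net of $O(\sqrt k)$ values of $c_l$. Bernstein's inequality finishes the proof as in (c).
\end{proof}

\begin{lemma}\label{lem:beta}
The measures $\beta_{A_c,m}$ vanish on $\{\|x\|<2\epsilon\}$, satisfy $|\beta_{A_c,m}|(\cE_T)\le C/T$, and are vaguely continuous in $c\in\cC$. Moreover,
\[
\sum_{m=1}^d\beta_{A_c,m}(\cE)=\nu(A_c).
\]
\end{lemma}

\begin{proof}
By (R2), $\sigma_{l,c_l}$-almost every $x$ lies on the $l$th surface and on no other. Suppose that such a point has $\|x\|<2\epsilon$ and $g_{A_c,l}(x)\ne0$. Since $\one_{A_c}$ vanishes near $x$, the indicator of $\{\phi_l>c_l\}$ is constant near $x$. Thus $x$ is a local maximum of $\phi_l$, and $x_m\partial_m\phi_l(x)=0$. This proves the first claim.

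For a radial cut, Euler's identity and monotonicity give $0\le x_m\partial_m\phi_l(x)\le c_l$ on the surface. For an angular cut this factor is bounded too. The tail bound now follows from Lemma~\ref{lem:layer}(a).

The measures $\sigma_{l,c_l}$ are vaguely continuous in $c$. If $c'$ is within $\eta$ of $c$, then $g_{A_{c'},l}=g_{A_c,l}$ outside the closed set $\bigcup_{l'\ne l}\{|\phi_{l'}-c_{l'}|\le\eta\}$, and $g_{A_c,l}$ is continuous there. By (R2), the $\sigma_{l,c_l}$-measure of this set within any compact set tends to zero with $\eta$. This gives the continuity.

Finally, by Euler's identity the angular cuts do not contribute to $\sum_m\beta_{A_c,m}$. For the radial cuts with $\phi_l(w)>0$, put $\rho_l=c_l/\phi_l(w)$. Then
\[
\sum_m\beta_{A_c,m}(\cE)=\sum_{l\text{ radial}}c_l\,\sigma_{l,c_l}(g_{A_c,l})=\int_S\sum_l\frac{g_{A_c,l}(\rho_lw)}{\rho_l}\,\Phi(dw).
\]
By (R2), the $\rho_l$ are distinct for almost every $w$. The function $\rho\mapsto\one_{A_c}(\rho w)$ starts at zero and jumps by $g_{A_c,l}(\rho_lw)$ at $\rho_l$. The last integrand thus equals $\int_0^\infty\one_{A_c}(\rho w)\rho^{-2}d\rho$.
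\end{proof}

By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\G_n\psi_{A_c}=\G_n\one_{A_c}-\sum_m\int W_{nm}(x_m)\,\beta_{A_c,m}(dx).
\end{equation}
The main step is an expansion at thresholds close to $u_n$. Put $Z_i^s=e^{-s/\sqrt k}\hat X_i/u_n$.

\begin{prop}\label{prop:exp}
For every $s_0>0$, uniformly in $c\in\cC$ and $|s|\le s_0$,
\[
\sqrt k\Big\{\frac1k\sum_{i=1}^n\one_{A_c}(Z_i^s)-\nu(A_c)\Big\}=\G_n\psi_{A_c}-s\,\nu(A_c)+o_P(1).
\]
\end{prop}

\begin{proof}
For a bounded function $\zeta$, define
\[
R_n(\zeta)=\frac1{\sqrt k}\sum_i\zeta(Z_i)\{\one_{A_c}(Z_i^s)-\one_{A_c}(Z_i)\}+\sum_m\int\zeta(x)\{W_{nm}(x_m)+s\}\,\beta_{A_c,m}(dx).
\]
By \eqref{eq:fubini}, Lemma~\ref{lem:layer}(b) and Lemma~\ref{lem:beta}, we have to show that $\sup_{c,s}|R_n(1)|\tp0$. Let $\zeta:\cE\to[0,1]$ be continuous, equal to one on $\{\epsilon\le\|x\|\le M\}$ and supported in $\{\epsilon/2\le\|x\|\le2M\}$.

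\emph{The part $R_n(1-\zeta)$.} Work on the event that $|W_{nm}(t)|\le C_0(1\vee t)^{2/3}$ for all $m$ and $t$. Its probability is close to one when $C_0$ is large. For $\|Z_i\|\le k^{2/3}$ and large $n$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:move}
\max_m|\log(Z_{im}^s/Z_{im})|\le C(1\vee\|Z_i\|)^{2/3}/\sqrt k=o(1).
\end{equation}
If $\|Z_i\|<\epsilon$, then neither $Z_i$ nor $Z_i^s$ lies in $A_c$. If $\|Z_i\|>M$, then by \eqref{eq:cross} the point contributes only if it is counted in Lemma~\ref{lem:layer}(d) for some $l$. The integrals are $O(M^{-1/3})$ by Lemma~\ref{lem:beta}. Hence, on this event,
\[
\sup_{c,s}|R_n(1-\zeta)|\le CM^{-1/3}+o_P(1),
\]
with $C$ independent of $M$. It remains to show that $\sup_{c,s}|R_n(\zeta)|\tp0$ for fixed $M$.

\emph{Reduction to deterministic sequences.} Let $\gamma>0$. There are events $G_n$ with $\liminf\PP(G_n)\ge1-\gamma$ such that the following holds along every sequence of outcomes taken from $G_n$.
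\begin{itemize}
\item[(i)] The errors in Lemma~\ref{lem:layer}(c) tend to zero uniformly in $c$, for every $f$.
\item[(ii)] The uniform distance from $(W_{n1},\dots,W_{nd})$ to a fixed compact subset of $C[0,2M]^d$ tends to zero.
\end{itemize}
For (i), use a countable approximating family of functions $f$ and a diagonal argument. For (ii), use the tightness of the limits in Lemma~\ref{lem:W} and the portmanteau theorem.

It suffices to prove $R_n(\zeta)\to0$ along any such outcomes and any $c^n\in\cC$, $|s_n|\le s_0$. Passing to a subsequence, we may assume that $c^n\to c$, $s_n\to s$, and $W_{nm}\to W_m$ uniformly on $[0,2M]$, with $W_m$ continuous. By (i),
\begin{equation}\label{eq:vague}
\Xi_{n,l,c^n}\to\sigma_{l,c_l}\otimes\mathrm{Leb}\quad\text{vaguely}.
\end{equation}

\emph{Counting the crossings.} By \eqref{eq:ratio} and Taylor's formula, uniformly for $Z_i$ in the support of $\zeta$,
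\begin{equation}\label{eq:taylor}
\sqrt k\{\phi_l(Z_i^{s_n})-\phi_l(Z_i)\}=h_l(Z_i)+o(1),\qquad h_l(x)=-\sum_mx_m\partial_m\phi_l(x)\{W_m(x_m)+s\}.
\end{equation}
Write $\one_{A_{c^n}}(Z_i^{s_n})-\one_{A_{c^n}}(Z_i)$ as a telescoping sum, changing the arguments of $\mathfrak b$ one at a time. Put $x=Z_i$ and $y=\sqrt k\{\phi_l(Z_i)-c_l^n\}$. The $l$th term is bounded by one in absolute value, and it vanishes unless $|y|\le C$. For fixed $\eta>0$ and large $n$, it equals
\[
H_l(x,y)=g_{A_c,l}(x)\big[\one\{y+h_l(x)>0\}-\one\{y>0\}\big],
\]
except possibly when $(x,y)$ belongs to the compact set
\[
V_\eta=\Big\{x\in\mathrm{supp}\,\zeta,\ |y|\le C:\ |y+h_l(x)|\le\eta\ \text{ or }\ \min_{l'\ne l}|\phi_{l'}(x)-c_{l'}|\le\eta\Big\}.
\]
By \eqref{eq:vague}, $\limsup_n\Xi_{n,l,c^n}(V_\eta)\le(\sigma_{l,c_l}\otimes\mathrm{Leb})(V_\eta)$. By (R2), this tends to zero with $\eta$. For the same reason, the bounded and compactly supported function $\zeta H_l$ is continuous almost everywhere for the limit measure. The first term of $R_n(\zeta)$ therefore converges to
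\[
\sum_l\iint\zeta H_l\,dy\,d\sigma_{l,c_l}=\sum_l\int\zeta\,g_{A_c,l}\,h_l\,d\sigma_{l,c_l}=-\sum_m\int\zeta(x)\{W_m(x_m)+s\}\,\beta_{A_c,m}(dx).
\]
By Lemma~\ref{lem:beta}, the second term converges to the negative of this quantity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the central limit theorem for the linear term. By Lemma~\ref{lem:beta},
\[
\int x_m\one\{x_m\le z_m\}\,d|\beta_{A,m}|\le\int_0^{z_m}|\beta_{A,m}|(x_m>t)\,dt\le C\log(1+z_m).
\]
Thus $|\psi_A(z)|\le C\sum_m\log(1+z_m)$. On $(0,\infty)$, the margins of $\nu_n$ and $\nu$ are dominated by $\tau^{-1}t^{-2}dt$, and those of $\nu_n$ vanish below $1/u_n$. It follows that $\nu_n(|\psi_A|)=O(\log u_n)$ and $\nu_n(|\psi_A|^3)=O(1)$. It also follows that the integral of $\psi_A^2$ outside $\{1/M\le\|z\|\le M\}$ tends to zero as $M\to\infty$, uniformly in $n$.

The function $\psi_A$ is continuous off the $L$ surfaces and countably many hyperplanes $\{z_m=t\}$, $t>0$. All of these are $\nu$-null. Consequently,
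\[
\mathrm{Cov}(\G_n\psi_A,\G_n\psi_{A'})=\nu_n(\psi_A\psi_{A'})-\frac kn\nu_n(\psi_A)\nu_n(\psi_{A'})\to\nu(\psi_A\psi_{A'}).
\]
The third absolute moments of the summands add up to $O(k^{-1/2})$. Lyapunov's theorem gives finite-dimensional convergence.

For asymptotic equicontinuity in $c$, we treat the two terms in \eqref{eq:fubini} separately. The sets $A_c$ are fixed Boolean combinations of $L$ nested families, so they form a VC class. The functions $\sqrt{n/k}\,\one_{A_c}(X/u_n)$ have an envelope that is bounded in $L^2$ and is $o(\sqrt n)$. By Lemma~\ref{lem:layer}(a) and Assumption~\ref{ass},
\[
\sup_{\|c-c'\|\le\eta_n}\nu_n(A_c\triangle A_{c'})\to0\quad\text{whenever }\eta_n\to0 .
\]
Together with the convergence of the covariances, these are the hypotheses of the central limit theorem for classes changing with $n$ \citep[Theorem~19.28]{vdV}. It shows that $\G_n\one_{A_c}$ converges weakly to a continuous Gaussian process. In the second term, inserting the cutoff $\zeta$ causes a uniform error of $M^{-1/3}O_P(1)$. The truncated term is asymptotically equicontinuous by Lemma~\ref{lem:W}, since $(W,c)\mapsto\int\zeta(x) W(x_m)\,\beta_{A_c,m}(dx)$ is jointly continuous at continuous $W$ by Lemma~\ref{lem:beta}.

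Next we insert the random threshold. Write $\hat u=u_ne^{\hat s/\sqrt k}$. The number of points $Z_i^s$ in $\Omega_r$ is at most $k$ if and only if $s\ge\hat s$; this is true even with ties. Apply Proposition~\ref{prop:exp} to $\Omega_r$ at the tight random values $s=\G_n\psi_{\Omega_r}\pm\eta$. Since $\nu(\Omega_r)=1$, we obtain
\[
\hat s=\G_n\psi_{\Omega_r}+o_P(1).
\]
Applying the proposition to $A_j$ at $s=\hat s$ gives \eqref{eq:main}, and (a) follows.

Under $H_0$,
\[
(\hat p_j-\hat q_j)(\log\hat p_j-\log\hat q_j)=(\hat p_j-\hat q_j)^2\{1/p_j+o_P(1)\},
\]
which gives \eqref{eq:null}. Under the alternative, apply the delta method; the gradient of $D$ at $(p,q)$ is $(D_1,D_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Each half is an i.i.d.\ sample of size $n/2$, and replacing $(n,k)$ by $(n/2,k/2)$ changes neither $u_n$ nor $\nu_n$. Hence \eqref{eq:main} applies to each half. Let $\xi_i=(\bar\psi_j(Z_i)-\EE\bar\psi_j(Z_i))_{j\le K}$. Let $e_i^{(b)}=\pm1$ indicate the half containing observation $i$ in the $b$th split, and put $e_i^{(0)}=1$. With $U_b^X=k^{-1/2}\sum_ie_i^{(b)}\xi_i$, we have
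\[
\sqrt k(\hat p-p)=U_0^X+o_P(1),\qquad \sqrt k(\hat p^+-\hat p^-)/2=U_b^X+o_P(1)
\]
for the $b$th split.

Let $B$ be fixed. We have $n^{-1}\sum_ie_i^{(b)}e_i^{(b')}\tp\one\{b=b'\}$. Lyapunov's theorem, applied conditionally on the signs, shows that $U_0^X,\dots,U_B^X$ converge jointly to independent $N(0,\Sigma^X)$ vectors. The same holds independently for $Y$. So $U_0^X-U_0^Y$ and $U_b^X+U_b^Y$, $1\le b\le B$, are asymptotically i.i.d.\ $N(0,\Sigma^X+\Sigma^Y)$.

Under $H_0$, the vector $(k/2)(\hat D_K,\hat D^{(1)},\dots,\hat D^{(B)})$ therefore converges to $B+1$ independent copies of the limit in \eqref{eq:null}. Its distribution function $G$ is continuous, because $\Sigma^X+\Sigma^Y\ne0$. The rank of $\hat D_K$ is thus asymptotically uniform, which proves the claim for fixed $B$.

For $B\to\infty$ we use the argument of \citet{Hoeffding}. Let $\hat G$ be the conditional distribution function of $k\hat D^{(1)}/2$ given the data. The case $B=2$ gives $\EE\hat G(t)\to G(t)$ and $\EE\hat G(t)^2\to G(t)^2$. Hence $\hat G\to G$ uniformly in probability, and the same holds for the empirical distribution function of the $B$ replicates. It follows that $\hat\pi=1-G(k\hat D_K/2)+o_P(1)$ is asymptotically uniform.

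If $p\ne q$, then $\hat D_K\tp D(p,q)>0$, while $\hat D^{(1)}\tp0$ because both its arguments tend to $(p+q)/2$. The proportion of replicates that are at least $\hat D_K$ tends to zero in mean, which proves the last claim.
\end{proof}

\section{Construction of the counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\Theta$ have a density on $[1/4,3/4]$ with mean and median $1/2$. Let $R$ be an independent standard Pareto variable, and put $\tilde X=2R(\Theta,1-\Theta)$. Then $\PP(\tilde X_m>t)=1/t$ for $t\ge3/2$. Hence the events $\{\|X\|>6\}$ and $\{\|\tilde X\|>6\}$ coincide, and $X=\tilde X$ on them. The left side of \eqref{eq:enz} is therefore eventually zero. Moreover, $\tau=2$, $\Phi$ is the law of $(\Theta,1-\Theta)$, and $p=(1/2,1/2)$. The cuts are $r$ at level $1$ and $\phi(x)=x_1/\|x\|$ at level $1/2$. All distributions below are of this form.

(a) For $Y$, take $\Theta$ uniform on $[1/4,3/4]$. Then $\hat q_1=1/2+O_P(k^{-1/2})$ by Theorem~\ref{thm:main}. For $X$, let $\Theta$ equal $1/2-U^2/4$ or $1/2+U/6$ with equal probabilities, where $U$ is uniform on $(0,1)$. The mean and median are $1/2$, and for small $t$,
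\[
\PP(1/2-t<\Theta\le1/2)=\sqrt t,\qquad\PP(1/2<\Theta\le1/2+t)=3t.
\]
The proof of Theorem~\ref{thm:main}, with the single cut $r$, gives $\hat s=O_P(1)$. We have
\[
k\hat p_1=k/2+O_P(\sqrt k)+N_{\rm in}-N_{\rm out},
\]
where $N_{\rm in}$ and $N_{\rm out}$ count the points that enter and leave $A_1$ when $Z_i$ is replaced by $Z_i^{\hat s}$.

By \eqref{eq:cross} and \eqref{eq:move}, outside an event of arbitrarily small probability, a point that leaves has $\|Z_i\|>1$ and satisfies
\[
\|Z_i\|>k^{2/3},\quad\text{or}\quad\|Z_i\|\le1+C/\sqrt k,\quad\text{or}\quad0<\phi(Z_i)-1/2\le C\|Z_i\|^{2/3}/\sqrt k.
\]
The expected number of such points is $O(\sqrt k)$. Thus $N_{\rm out}=O_P(\sqrt k)$.

As in \eqref{eq:taylor}, uniformly for $Z_i$ near $(1,1)$,
\[
\sqrt k\{\phi(Z_i^{\hat s})-\phi(Z_i)\}=\phi(Z_i)\{1-\phi(Z_i)\}\{W_{n2}(Z_{i2})-W_{n1}(Z_{i1})\}+o_P(1).
\]
The variable $W_{n2}(1)-W_{n1}(1)$ is asymptotically centred normal, with variance $4\nu(\{z_1\ge1\}\triangle\{z_2\ge1\})>0$. Let $\gamma>0$. By Lemma~\ref{lem:W}, there is $\eta>0$ such that, for large $n$ and with probability at least $1/2-\gamma$, the last display exceeds $\eta$ for all $Z_i$ within $2\eta$ of $(1,1)$. On this event, every point with
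\[
2<\|Z_i\|\le2+\eta,\qquad1/2-\eta/\sqrt k<\phi(Z_i)\le1/2
\]
enters $A_1$. The number of these points is binomial, with mean of exact order $k^{3/4}$. Hence, for some $\eta'>0$ and all large $n$, we have $\hat p_1-\hat q_1\ge\eta'k^{-1/4}$ with probability at least $1/2-2\gamma$. Since $\hat D_K\ge(\hat p_1-\hat q_1)^2$, part (a) follows.

(b) For $X$, take $\Theta$ uniform on $[1/4,3/4]$. For $Y_\eta$, take the equal mixture of this law and the uniform law on $[1/2-\eta,1/2+\eta]$. Its density near $1/2$ is the constant $h=1+1/(4\eta)$, so the partition is regular.

On the diagonal, $x_1\partial_1\phi=-x_2\partial_2\phi=1/4$. By \eqref{eq:psi}, the angular cut contributes
\[
\frac h4\{\log_+(2z_2)-\log_+(2z_1)\}
\]
to the function $\bar\psi_1$ of $Y_\eta$. The remaining terms are bounded by $C\sum_m\min(z_m,1)$, so their $L^2(\nu_{Y_\eta})$ norm is bounded uniformly in $\eta$. Since $\nu_{Y_\eta}\ge\nu_X/2$, the norm of the expression in braces is bounded away from zero. Therefore $\Sigma_{11}^{Y_\eta}\to\infty$ as $\eta\to0$. By \eqref{eq:null},
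\[
k\hat D_K\td4\big(\Sigma^X_{11}+\Sigma_{11}^{Y_\eta}\big)\chi^2(1).
\]
The sequence $k\kappa_n$ is tight and its law does not depend on $\eta$, which proves (b).
\end{proof}

\end{document}
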